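\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

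\begin{document}

\title{Eigensystems of Dirac operators with potentials of critical roughness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{34L40, 34L10, 47B80}
\keywords{Dirac operator, distributional potential, white noise, Riesz basis with parentheses}

\begin{abstract}
We study one-dimensional Dirac operators with regular boundary conditions and complex potentials whose Fourier coefficients may be unbounded. The root vectors are shown to form a Riesz basis with parentheses for every potential in $H^{-s}$ with $s<1/2$, for potentials in $H^{-1/2}$ whose fundamental matrix exists as a uniform limit, and almost surely for white noise. The exponent $1/2$ is optimal, and so are the exponents in our bounds on the size of the parentheses.
\end{abstract}

\maketitle

\section{Introduction}

Consider in $\cH=L^2((0,\pi);\C^2)$ the Dirac operator $A=\ii J\frac{\dd}{\dd x}$, $J=\diag(1,-1)$, defined on the $H^1$-functions with
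\begin{equation}\label{bc}
\begin{pmatrix}f_1(\pi)\\ f_2(0)\end{pmatrix}=U\begin{pmatrix}f_1(0)\\ f_2(\pi)\end{pmatrix},\qquad \det U\neq0.
\end{equation}
These are exactly the Birkhoff regular boundary conditions. The periodic ones correspond to $U=I$ and the Dirichlet ones to $U=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The perturbations are
\begin{equation}\label{V.def}
V=\begin{pmatrix}0&v\\ w&0\end{pmatrix},\qquad v=\sum_{m\in2\Z}v_me^{\ii mx},\quad w=\sum_{m\in2\Z}w_me^{\ii mx}.
\end{equation}
With $\langle m\rangle=1+|m|$, we write $V\in H^{-s}$ if $\|V\|_{-s}^2=\sum\langle m\rangle^{-2s}(|v_m|^2+|w_m|^2)$ is finite.

The root vectors of $A+V$ form a Riesz basis, possibly with parentheses of bounded size, if $V\in L^2$ \cite{DM1,DM2} or $V\in L^1$ \cite{SS,LM,SSa}. Mityagin and Siegl \cite{MS} reached distributions: for Dirichlet conditions they proved the Riesz basis property when $|v_m|+|w_m|=\BigO(|m|^{-\alpha})$ with $\alpha>0$. In all these results the Fourier coefficients tend to zero and the large eigenvalues stay close to those of $A$. Our aim is to find how rough $V$ can be once this localization is given up. In the Sobolev scale the answer is $H^{-1/2}$. For series with random signs, which motivate \cite{MS}, it is $\alpha=0$.

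We define the operator through its fundamental matrix, as is done for self-adjoint operators with white noise in \cite{DL}. Let $\cG$ be the set of continuous $g:[0,\pi]\to SL_2(\C)$ with $g(0)=I$, with the uniform topology. For $g\in\cG$, set
\begin{equation}
T_gf=\ii Jg(g^{-1}f)',\qquad \Dom(T_g)=\{f:\ g^{-1}f\in H^1,\ f\text{ satisfies \eqref{bc}}\}.
\end{equation}
If $V$ is integrable and $g_V\in\cG$ solves $g'=\ii JVg$, then $T_{g_V}=A+V$. We call $T_g$ an \emph{$H^{-s}$-realization} of $A+V$ if there are trigonometric polynomials $V_n$ of the form \eqref{V.def} such that $V_n\to V$ in $H^{-s}$ and $g_{V_n}\to g$ uniformly. The fundamental matrix of $T_gf=zf$ is
\begin{equation}\label{Phi.def}
\Phi(x,z)=g(x)Z(x),\qquad Z'=-\ii zg^{-1}JgZ,\quad Z(0)=I.
\end{equation}
We remove its free oscillation by putting
\begin{equation}
Y_r(x)=e^{\ii rJx}\Phi(x,r),\qquad r\in2\Z.
\end{equation}

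Let $T$ have compact resolvent. An increasing sequence $\{\gamma_k\}_{k\in\Z}$, unbounded in both directions, is a \emph{Riesz partition} for $T$ if the lines $\Re z=\gamma_k$ lie in $\rho(T)$, every strip $\gamma_k<\Re z<\gamma_{k+1}$ contains finitely many eigenvalues, and the corresponding Riesz projections $P_k$ satisfy
\begin{equation}
f=\sum_{k\in\Z}P_kf,\qquad f\in\cH,
\end{equation}
with unconditional convergence. The root vectors of $T$ then form a Riesz basis with parentheses, see \cite[Chap.~VI]{GK}, and $\gamma_{k+1}-\gamma_k$ measures the size of the parentheses.

Our first result holds for an arbitrary $g\in\cG$. It asks for information only at selected frequencies, which can be arbitrarily sparse.

\begin{theorem}\label{thm:crit}
Let $g\in\cG$ and let $\Lambda\subset2\Z$ be unbounded in both directions. Suppose that
\begin{equation}\label{Hol}
K:=\sup_{r\in\Lambda}\|Y_r\|_{C^\kappa[0,\pi]}<\infty\quad\text{for some }\kappa\in(0,1).
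\end{equation}
Then
\begin{enumerate}[\upshape (i)]
\item $T_g$ has compact resolvent and $|\Im z|\le C(1+\dist(\Re z,\Lambda))^{1-\kappa}$ on $\sigma(T_g)$;
\item $T_g$ has a Riesz partition consisting of one point from each interval $(r,r+1)$, $r\in\Lambda$.
\end{enumerate}
\end{theorem}

The potentials of \cite{MS} satisfy \eqref{Hol} with $\Lambda=2\Z$, see Subsection~\ref{ssec:sub}. The next two theorems are our main results.

\begin{theorem}\label{thm:Sob}
Let $V\in H^{-s}$.
\begin{enumerate}[\upshape (i)]
\item If $0\le s<1/2$, then $A+V$ has exactly one $H^{-s}$-realization. For every $\theta>2s$, it has a Riesz partition with $\gamma_{k+1}-\gamma_k=\BigO(|\gamma_k|^\theta)$, $|k|\to\infty$.
\item If $s=1/2$, then every $H^{-1/2}$-realization of $A+V$ has a Riesz partition.
\end{enumerate}
\end{theorem}

In (ii) the existence of a realization is an assumption, since a primitive of $V$ can be unbounded. It holds, for instance, if $v$ has a continuous primitive and $w$ is a constant multiple of $v$ (take Fej\'er means). We claim no bound on the parentheses in this case.

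\begin{theorem}\label{thm:rand}
Let $v_m=a_m\xi_m$ and $w_m=b_m\xi_m'$, where $\{a_m\}$, $\{b_m\}$ are bounded complex sequences and $\xi_m,\xi_m'$, $m\in2\Z$, are independent random variables, all Rademacher or all standard (real or complex) Gaussian. Let $V_n$ be the sum of \eqref{V.def} over $|m|\le n$. Then
\begin{enumerate}[\upshape (i)]
\item $g_{V_n}$ converges uniformly, in probability, to some $g\in\cG$;
\item for every $\eps>0$, almost surely $T_g$ has a Riesz partition with
\[
\gamma_{k+1}-\gamma_k=\BigO\big((\log|\gamma_k|)^{1+\eps}\big),\qquad |k|\to\infty.
\]
\end{enumerate}
\end{theorem}

For $a_m=b_m=1$ and complex Gaussian variables, $v$ and $w$ are independent white noises and $V\notin H^{-1/2}$. Periodic conditions show that the exponents above cannot be improved.

\begin{theorem}\label{thm:sharp}
Let $U=I$ and $w=0$.
\begin{enumerate}[\upshape (i)]
\item Let $v_m=\pm a_m$ with independent random signs, where $a_m\to\infty$ and $a_m=\BigO(|m|^\beta)$ for some $\beta<1/2$. Almost surely, $g_{V_n}$ converges uniformly to some $g$, and for no splitting of $\sigma(T_g)$ into finite sets are the Riesz projections uniformly bounded. For $a_m=\log\langle m\rangle$, we have $V\in H^{-s}$ for all $s>1/2$.
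\item For $0<s<1/2$, there is $V\in H^{-s}$ admitting no Riesz partition with $\gamma_{k+1}-\gamma_k=\BigO(|\gamma_k|^\theta)$ for any $\theta<2s$.
\item If $v_m$ are independent standard Gaussian variables, then almost surely there is no Riesz partition with $\gamma_{k+1}-\gamma_k=o(\log|\gamma_k|)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:crit} follows from an abstract statement, Proposition~\ref{prop:abs}. It resembles the theorems on $p$-subordinate perturbations, see \cite{Ma,MoS}, but assumes only that two resolvents are close in norm. No relation between the domains is needed. The point is that $\Im z\,\|(z-T)^{-1}f\|^2$ is then almost harmonic, which gives integral estimates of the kind used in similarity criteria \cite{Na}. The case $s=1/2$ requires a separate argument, based on the Carleson--Hunt theorem and on the functional calculus of \cite{AKM}.

\section{Proof of Theorem~\ref{thm:crit}}

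We write $z=\lambda+\ii y$. The letters $C,c$ denote positive constants which may change from line to line, and $|\cdot|$ is the operator norm of a matrix. Note that $|g^{-1}|=|g|$ in $SL_2(\C)$.

Choose a matrix $B$ with $e^{\pi B}=U$ and put $(\cM f)(x)=e^{-xB}(f_1(x),f_2(\pi-x))$. The map $\cM$ is an isomorphism of $\cH$ and transforms $A$ into $A_0+\ii B$, where $A_0=\ii\frac{\dd}{\dd x}$ has periodic conditions. We use the equivalent norm $\|\cM f\|$ and write simply $A=A_0+\ii B$ with $A_0=A_0^*$. Set $R_g(z)=(z-T_g)^{-1}$ and $R_0(z)=(z-A_0)^{-1}$.

For $r\in2\Z$, multiplication by $E_r=e^{-\ii rJx}$ preserves \eqref{bc} and is transformed by $\cM$ into multiplication by $e^{-\ii rx}$. So it is unitary and, by \eqref{Phi.def},
\begin{equation}\label{shift}
E_r^{-1}T_gE_r=T_{Y_r}+r,\qquad E_r^{-1}A_0E_r=A_0+r.
\end{equation}

The solutions of $(z-T_g)u=f$ are $u=\Phi(x,z)\big(u(0)+\ii\int_0^x\Phi(t,z)^{-1}Jf(t)\,\dd t\big)$. Condition \eqref{bc} is a linear system for $u(0)$, whose determinant is entire in $z$ and continuous in $(g,z)$. Its zeros form $\sigma(T_g)$. Off the zeros, $R_g(z)$ is compact and norm continuous in $(g,z)$.

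\subsection{Estimates of $\|R_g(z)-R_0(z)\|$}

\begin{lemma}\label{lem:gauge}
There is $\eta_*>0$ with the following property. Let $g\in\cG$, $N\ge1$ and $|g(x)g(t)^{-1}-I|\le\eta\le\eta_*$ for $|x-t|\le1/N$. Then there are matrix functions $G$, $W$ with
\begin{equation}\label{gauge}
T_g=JGJ(A+W)G^{-1},\qquad \|G-I\|_\infty\le C\eta,\quad \|W\|_\infty\le C\eta N.
\end{equation}
If moreover $N=|z|$ and $1+\eta|z|\le\eta_*|y|$, then $z\in\rho(T_g)$ and
\begin{equation}\label{res.dif}
\|R_g(z)-R_0(z)\|\le C(1+\eta|z|)y^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Divide $[0,\pi]$ into $\lceil\pi N\rceil$ equal intervals $[x_j,x_{j+1}]$ and put on each of them
\[
\tilde g(x)=\exp\Big(\frac{x-x_j}{x_{j+1}-x_j}\log\big(g(x_{j+1})g(x_j)^{-1}\big)\Big)g(x_j).
\]
Then $\tilde g$ is Lipschitz, and $G=g\tilde g^{-1}$, $W=-\ii J\tilde g'\tilde g^{-1}$ satisfy \eqref{gauge}. The domains agree because $G(0)=G(\pi)=I$. Consequently
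\[
z-T_g=JGJ(z-A_0-W_z)G^{-1},\qquad W_z=\ii B+W+z(I-JG^{-1}JG).
\]
For $N=|z|$ we have $\|W_z\|\le C(1+\eta|z|)\le|y|/2$. The Neumann series gives \eqref{res.dif}; the outer factors contribute at most $C\eta/|y|\le C\eta|z|y^{-2}$.
\end{proof}

Since $g$ is uniformly continuous, the lemma applies in any vertical strip when $|y|$ is large, and gives $\|R_g(z)\|\le C/|y|$ there. In particular, every $T_g$ has compact resolvent.

Now assume \eqref{Hol} and let $a=1-\kappa$. For $r\in\Lambda$, apply the lemma to $Y_r$ at the point $z-r$, with $\eta=K^2|z-r|^{-\kappa}$. By \eqref{shift}, there is $M$ such that
\begin{equation}\label{res.r}
\|R_g(z)-R_0(z)\|\le M(1+|z-r|)^ay^{-2}\quad\text{if }|y|\ge M(1+|z-r|)^a.
\end{equation}
Hence there is $y_1$ such that $\|R_g(z)\|\le2/|y|$ for $r\le\lambda\le r+1$, $|y|\ge y_1$, $r\in\Lambda$.

The set of $Y\in\cG$ with $\|Y\|_{C^\kappa}\le K$ is compact in $\cG$. For each such $Y$, some segment $\gamma+\ii[-y_1,y_1]$ with $\gamma\in(0,1)$ lies in $\rho(T_Y)$. By continuity, the resolvents are bounded on this segment in a neighborhood of $Y$. Taking a finite subcover and using \eqref{shift}, we find a point in each $(r,r+1)$, $r\in\Lambda$, such that $R_g$ is uniformly bounded on the vertical lines through these points. Together with \eqref{res.r}, this reduces Theorem~\ref{thm:crit} to the following statement.

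\begin{proposition}\label{prop:abs}
Let $A_0$ be self-adjoint and let $T$ be densely defined with compact resolvent $R(z)=(z-T)^{-1}$. Let $\gamma_{k+1}-\gamma_k\ge1$, $k\in\Z$, and $d(z)=1+\dist(z,\{\gamma_k\})$. Suppose that, for some $a\in(0,1)$ and $M\ge1$,
\begin{enumerate}[\upshape (a)]
\item if $|y|\ge Md(z)^a$, then $z\in\rho(T)$ and $\|R(z)-R_0(z)\|\le Md(z)^ay^{-2}$;
\item the lines $\Re z=\gamma_k$ lie in $\rho(T)$ and $R$ is bounded on their union.
\end{enumerate}
Then $|y|\le Cd(\lambda)^a$ on $\sigma(T)$ and $\{\gamma_k\}$ is a Riesz partition for $T$.
\end{proposition}

\subsection{An integral estimate}

We begin the proof of the proposition. In the region described in (a) we have $\|R(z)\|\le2/|y|$. For $y>0$ in this region, put
\[
u(z)=R(z)f,\qquad h(z)=y\|u(z)\|^2.
\]
Since $u'=-Ru$, we have $|\nabla h|\le Ch/y$ and
\[
\Delta h=4y\|Ru\|^2+4\Im\langle Ru,u\rangle.
\]
The right-hand side vanishes when $R$ is replaced by $R_0$ and $u$ is kept fixed. Therefore
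\begin{equation}\label{lap.h}
|\Delta h|\le16\|R-R_0\|\|u\|^2\le16Md^ay^{-2}\|u\|^2.
\end{equation}

Next we construct a test function. In the upper half-plane let
\[
\ell_k(z)=\Re\zeta_k^a,\quad \zeta_k=1-\ii(z-\gamma_k),\qquad \ell=\min_k\ell_k.
\]
Each $\ell_k$ is harmonic and lies between $\cos(a\pi/2)|\zeta_k|^a$ and $|\zeta_k|^a$. So the minimum is locally finite and $cd^a\le\ell\le Cd^a$. Moreover,
\[
y\,\partial_y\ell_k\le a|\zeta_k|^a\cos(\arg\zeta_k)\le a\ell_k.
\]
For positive harmonic $p,q$, one has $\Delta\sqrt{pq}=-\frac14\sqrt{pq}\,|\nabla\log(p/q)|^2$. Hence, for $b>0$,
\[
\Delta\big(y-\sqrt{b\ell_ky}\big)\ge\tfrac14(1-a)^2\sqrt{b\ell_k}\,y^{-3/2}.
\]
Let $\Omega=\{y>b\ell\}$, with $b$ so large that $\overline\Omega$ lies inside the region (a). The function
\[
\Psi=\max\big(0,\ y-\sqrt{b\ell y}\big)
\]
is locally a maximum of finitely many smooth functions. Taking a maximum adds a nonnegative measure to the Laplacian, so
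\begin{equation}\label{lap.Psi}
\Delta\Psi\ge\tfrac14(1-a)^2\sqrt{b\ell}\,y^{-3/2}\,\mathbf 1_\Omega,\qquad 0\le\Psi\le y\,\mathbf 1_\Omega,
\end{equation}
in the sense of distributions. By \eqref{lap.h}, $\Psi|\Delta h|\le C(\ell/y)\|u\|^2\mathbf 1_\Omega$ with $C$ independent of $b$, and $\ell/y<1/b$ in $\Omega$. We can thus fix $b$ so large that
\[
h\Delta\Psi-\Psi\Delta h\ge\sqrt{\ell/y}\,\|u\|^2\,\mathbf 1_\Omega.
\]

Let $\chi(z)=\chi_1(z/N)$, where $\chi_1\ge0$ is smooth, equals $1$ for $|z|\le1$ and vanishes for $|z|\ge2$. Then
\[
\int\chi\,(h\Delta\Psi-\Psi\Delta h)=\int\Psi\,(h\Delta\chi+2\nabla h\cdot\nabla\chi)\le\frac CN\int_{\Omega\cap\{N\le|z|\le2N\}}h.
\]
If $f\in\Dom(T)$, then $zu=f+R(z)Tf$, so $h\le C|z|^{-2}(y\|f\|^2+y^{-1}\|Tf\|^2)$. As $y\ge1$ in $\Omega$, the last bound is at most $C\|f\|^2+C\|Tf\|^2N^{-2}\log(2N)$. Letting $N\to\infty$, we obtain
\begin{equation}\label{area}
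\int_\Omega\sqrt{\ell/y}\,\|R(z)f\|^2\,\dd\lambda\,\dd y\le C\|f\|^2.
\end{equation}
By Fatou's lemma, \eqref{area} holds for all $f$.

\subsection{Spectral localization, Riesz property and completeness}

Let $y_0(\lambda)=b_1d(\lambda)^a$ and $z_0(\lambda)=\lambda+\ii y_0(\lambda)$. Since $d(z)\le d(\lambda)+|y|$, for large $b_1$ the set $y\ge y_0(\lambda)$ lies in $\Omega$. Thus $\sigma(T)\subset\{|y|<y_0(\lambda)\}$, which is the claimed localization.

For $y_0\le y\le2y_0$ we have $\ell/y\ge c$ and, by the resolvent identity, $\|R(z_0)f\|\le3\|R(\lambda+\ii y)f\|$. So \eqref{area} yields
\begin{equation}\label{curve}
\int_\R y_0(\lambda)\|R(z_0(\lambda))f\|^2\,\dd\lambda\le C\|f\|^2.
\end{equation}
Let $\Gamma_k$ be the positively oriented boundary of $\{\gamma_k<\lambda<\gamma_{k+1},\ |y|<y_0(\lambda)\}$. The resolvent identity also gives $\|R(\bar z_0)f\|\le5\|R(z_0)f\|$ and, by (b),
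\[
\|R(\gamma_k+\ii y)f\|\le C\|R(z_0(\lambda))f\|,\qquad |y|\le b_1,\quad\gamma_k\le\lambda\le\gamma_k+1.
\]
The function $y_0$ is Lipschitz, and the assumptions hold for $T^*$ as well. Hence \eqref{curve} implies
\begin{equation}\label{contours}
\sum_k\int_{\Gamma_k}|y|\big(\|R(z)f\|^2+\|R(z)^*f\|^2\big)|\dd z|\le C\|f\|^2.
\end{equation}

The contour $\Gamma_k$ is symmetric under complex conjugation, which reverses its orientation. Therefore $\int_{\Gamma_k}R(z)\,\dd\bar z=-\int_{\Gamma_k}R(\bar z)\,\dd z$. Integrating $R(z)\,\dd(z-\bar z)$ by parts, we get
\[
\int_{\Gamma_k}R(z)\,\dd z=\int_{\Gamma_k}(z-\bar z)R(z)^2\,\dd z-\int_{\Gamma_k}R(\bar z)\,\dd z.
\]
Add $\int_{\Gamma_k}R(z)\,\dd z$ to both sides and use $R(z)-R(\bar z)=(\bar z-z)R(z)R(\bar z)$. This gives
\[
P_k=\frac1{4\pi\ii}\int_{\Gamma_k}(z-\bar z)R(z)\big(R(z)-R(\bar z)\big)\,\dd z.
\]
By \eqref{contours} and the Cauchy--Schwarz inequality,
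\[
\sum_k|\langle P_kf,\varphi\rangle|\le C\|f\|\|\varphi\|,\qquad f,\varphi\in\cH.
\]
So $\sum_kP_kf$ converges unconditionally, by the Orlicz--Pettis theorem.

Finally, $f_0=f-\sum_kP_kf$ is annihilated by every $P_k$, hence $R(z)f_0$ is entire. It is bounded on the contours $\Gamma_k$ and outside them, and so everywhere by the maximum principle. It tends to $0$ as $z\to\ii\infty$, so it vanishes identically and $f_0=0$. \qed

\section{Proof of Theorem~\ref{thm:Sob}}

For a trigonometric polynomial $V$ and $g=g_V$, we have
\begin{equation}\label{q.def}
Y_r'=q_rY_r,\qquad q_r=\begin{pmatrix}0&\ii ve^{2\ii rx}\\-\ii we^{-2\ii rx}&0\end{pmatrix}.
\end{equation}

\subsection{Definition of $T$ and the case $s<1/2$}\label{ssec:sub}

Let $0<\sigma<1/2$. We use the following standard facts, see \cite{Tr}. The space $H^{-\sigma}(0,\pi)$ coincides with its periodic version. Functions from $H^{1-\sigma}(0,\pi)$, and from $C^\beta$ with $\beta>\sigma$, are multipliers on it. Integration maps it into $H^{1-\sigma}(0,\pi)\subset C^{1/2-\sigma}$.

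\begin{lemma}\label{lem:Young}
For a matrix $q\in H^{-\sigma}$, the equation $Z=I+\int_0^xqZ$ has a unique solution $Z_q\in H^{1-\sigma}$, which depends continuously on $q$. If $0<\kappa<1/2-\sigma$, then $q\mapsto Z_q$ maps bounded subsets of $H^{-\sigma}$ to bounded subsets of $C^\kappa$.
\end{lemma}

\begin{proof}
The operator $Z\mapsto\int_0^xqZ$ on $H^{1-\sigma}$ has norm at most $C\|q\|_{-\sigma}$. It is compact and quasinilpotent for smooth $q$. Norm limits of such operators are again compact and quasinilpotent, which proves the first claim. For the second, note that bounded subsets of $H^{-\sigma}$ are precompact in $H^{-\sigma'}$, $\sigma<\sigma'<1/2-\kappa$.
\end{proof}

Thus $V\in H^{-s}$, $s<1/2$, has the unique realization $g=Z_{q_0}$, and $Y_r=Z_{q_r}$ by continuity. To verify \eqref{Hol}, it suffices to bound $\|q_r\|_{-\sigma}$, $r\in\Lambda$, for one $\sigma<1/2$.

If $\{v_m\},\{w_m\}\in\ell^p$ with $p<\infty$, H\"older's inequality does this for $\Lambda=2\Z$ and $\sigma$ close to $1/2$. This covers the potentials of \cite{MS}. The form sum used there is our operator, since both depend continuously on $V\in H^{-s}$ in the norm resolvent sense.

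In general, let $\cW$ be a set of $L$ consecutive even integers. Then
\begin{equation}\label{avg}
\frac1L\sum_{r\in\cW}\|q_r\|_{-\sigma}^2\le C\sum_m\omega_m\big(|v_m|^2+|w_{-m}|^2\big),
\end{equation}
where
\begin{equation}\label{omega}
\omega_m=\frac1L\sum_{r\in\cW}\langle m+2r\rangle^{-2\sigma}\le C\big(L+\dist(m,-2\cW)\big)^{-2\sigma}.
\end{equation}
Given $\theta\in(2s,1)$, choose $\sigma\in(s/\theta,1/2)$. Let $\cW$ start at $N\in2\Z$, with $|N|$ large, and take $L=\lceil|N|^\theta\rceil$. Then $\omega_m\le C|N|^{-2s}$ for $|m|\le8|N|$ and $\omega_m\le C|m|^{-2\sigma}$ otherwise. So \eqref{avg} is at most $C\|V\|_{-s}^2$, and every such $\cW$ contains a point $r$ with $\|q_r\|_{-\sigma}\le C\|V\|_{-s}$. Theorem~\ref{thm:crit} now gives (i).

\subsection{Estimates of $\|Y_r-I\|_\infty$ for $s=1/2$}

The next lemma uses dyadic splitting in the spirit of \cite{CK}. A loss like the factor $k$ in it is to be expected from the example in \cite{MTT}.

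Let $q$ be a continuous matrix function on an interval of length $\pi$, and let $Y(x,t)$, $t\le x$, be the propagator of $Y'=qY$. For $D=[t,x]$ write $Y_D=Y(x,t)$ and $X_D=\int_Dq$. Let $\mu_j=\sum|X_D|^2$, the sum being over the $2^j$ dyadic subintervals of generation $j$. We call their endpoints $j$-points. For a fixed $k\ge1$, put
\begin{gather*}
\mu=\sum_{j\ge0}\mu_j,\qquad \mu'=\sum_{j\le k}\mu_j,\qquad \eta=\sup_{x-t\le2^{-k}\pi}|Y(x,t)-I|,\\
m_*=\max\{|X_{[t,x]}|:\ t\le x\text{ are $k$-points}\}.
\end{gather*}

\begin{lemma}\label{lem:dyad}
There are absolute constants $\delta_*,C>0$ such that, if $\delta=\eta+\mu+m_*(1+\sqrt{k\mu'})\le\delta_*$, then $|Y(x,t)-I|\le C\delta$ for all $t\le x$.
\end{lemma}

\begin{proof}
Let $x_*$ be maximal such that $|Y(x,t)|\le2$ for $t\le x\le x_*$. It suffices to prove the estimate for $x\le x_*$, because $C\delta<1$ then forces $x_*$ to be the right endpoint.

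For $j$-points $t\le x\le x_*$, let $Y^j(x,t)$ be the ordered product of the factors $I+X_D$ over the intervals $D\subset[t,x]$ of generation $j$. Let $K_j=\max|Y^j(x,t)|$. If $D_\mp$ are the left and right halves of $D$, then $(I+X_{D_+})(I+X_{D_-})=I+X_D+X_{D_+}X_{D_-}$. Telescoping gives
\begin{equation}\label{tel}
|Y^{j+1}(x,t)-Y^j(x,t)|\le K_jK_{j+1}\sum|X_{D}|^2,
\end{equation}
with the sum over $D\subset[t,x]$ of generation $j+1$. Since $Y^j\to Y$ uniformly, $K_j\le3$ for large $j$. If $K_i\le3$ for all $i>j$, then $K_j\le2+3K_j\mu+9\mu$, so $K_j\le3$. Thus $K_j\le3$ for every $j$. Summing \eqref{tel}, we get for dyadic $D$ to the left of $x_*$
\begin{equation}\label{loc.err}
|Y_D-I-X_D|\le9\sum_{D'\subsetneq D}|X_{D'}|^2.
\end{equation}

Let $t<x\le x_*$ be $k$-points. Split $[t,x]$ into $n\le2k$ consecutive dyadic intervals $D_i=[x_{i-1},x_i]$ of generations at most $k$, and put $S_i=Y(x_i,t)$. By \eqref{loc.err},
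\[
S_n-I=\sum_{i=1}^nX_{D_i}S_{i-1}+\BigO(\mu),\qquad \sum_{i=1}^n|S_i-S_{i-1}|\le2\sqrt{2k\mu'}+18\mu.
\]
Summation by parts gives
\[
\sum_{i=1}^nX_{D_i}S_{i-1}=X_{[t,x]}+\sum_{i=1}^{n-1}X_{[x_i,x]}(S_i-S_{i-1}),
\]
and hence $|S_n-I|\le C\delta$. For general $t,x$ there are at most two more factors, each within $\eta$ of $I$.
\end{proof}

Let now $T_g$ be an $H^{-1/2}$-realization, with approximations $V_n$. We claim that
\begin{equation}\label{liminf}
\liminf_{r\to+\infty}\|Y_r-I\|_\infty=\liminf_{r\to-\infty}\|Y_r-I\|_\infty=0.
\end{equation}
Put
\[
\nu_j^2=\sum_m\frac{2^j}{4^j+m^2}\big(|v_m|^2+|w_m|^2\big),\qquad\text{so that}\quad\sum_{j\ge0}\nu_j^2\le C\|V\|_{-1/2}^2.
\]
Fix $k$ and $N=2^k$. We first work with one polynomial $V_n$, extended periodically, and omit the index $n$. We apply Lemma~\ref{lem:dyad} to $q_r$ on $[\tau,\tau+\pi]$. Let $\E$ denote the average over $\tau\in[0,\pi]$ and over the even $r\in[N,2N]$; negative $r$ are treated in the same way.

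By Parseval's identity, the average of $\mu_j$ over $\tau$ is at most
\[
C\sum_m\frac{2^j}{4^j+(m+2r)^2}\big(|v_m|^2+|w_{-m}|^2\big).
\]
For $j>k$, this is at most $C\nu_j^2$. For $j\le k$, the average of the fraction over $r$ is at most $C/N$ if $|m|\le8N$, and at most $CN/m^2$ otherwise. Hence
\begin{equation}\label{E.mu}
\E\mu'\le Ck\nu_k^2,\qquad \E\mu\le Ck\nu_k^2+C\sum_{j>k}\nu_j^2.
\end{equation}

To estimate $m_*$, we use the Carleson--Hunt theorem, see \cite{La}:
\[
\int_\R\sup_x\Big|\int_{-\infty}^xp(t)e^{\ii\lambda t}\,\dd t\Big|^2\dd\lambda\le C\|p\|_{L^2(\R)}^2.
\]
If $p$ is supported in $[0,2\pi]$, the integral over $\lambda$ can be replaced by a sum over integers. Indeed, $|F(r)|^2\le C\int_r^{r+1}(|F|^2+|F'|^2)$, and the theorem applies also to $tp(t)$. So the terms of $V$ with $|m|\le8N$ contribute at most $CN^{-1}\sum_{|m|\le8N}(|v_m|^2+|w_m|^2)\le C\nu_k^2$ to $\E m_*^2$.

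The remaining part of $q_r$ has a periodic primitive with mean zero. Bound its maximum over the $N+1$ $k$-points by the $\ell^2$-norm and average over $\tau$. The contribution is at most $CN\sum_{|m|>8N}m^{-2}(|v_m|^2+|w_m|^2)\le C\nu_k^2$. Thus
\begin{equation}\label{E.m}
\E m_*^2\le C\nu_k^2.
\end{equation}

It remains to estimate $\eta$. The functions $g_{V_n}$ are equicontinuous and satisfy $g_{V_n}(x+\pi)=g_{V_n}(x)g_{V_n}(\pi)$. Therefore
\[
\eta_k:=\sup_n\sup_{|x-t|\le\pi/N}|g_{V_n}(x)g_{V_n}(t)^{-1}-I|\to0,\qquad k\to\infty.
\]
Write \eqref{Phi.def} with $g(x)g(t)^{-1}$ in place of $g(x)$ and with initial point $t$. On $[t,t+\pi/N]$ its coefficient differs from $-\ii rJ$ by at most $CN\eta_k$. Gronwall's lemma gives $\eta\le C\eta_k$.

By Chebyshev's inequality, for some $(r,\tau)$ the bounds \eqref{E.mu} and \eqref{E.m} hold without $\E$, with larger constants. By periodicity, $Y_r(x)$ is a product of at most two propagators over subintervals of $[\tau,\tau+\pi]$. Lemma~\ref{lem:dyad} yields
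\[
\min_{N\le r\le2N}\|Y_r-I\|_\infty\le C\Big(\eta_k+\nu_k+k\nu_k^2+\sum_{j>k}\nu_j^2\Big)
\]
whenever the right-hand side is small enough. Both sides converge as $n\to\infty$, so this holds for $g$ and $V$. Since $\sum\nu_k^2<\infty$, we have $\liminf k\nu_k^2=0$, and \eqref{liminf} follows.

\subsection{Riesz property for $s=1/2$}

We recall a special case of \cite[Thm.~3.1]{AKM}; see also \cite[Sec.~1]{AAM}.

\begin{theorem}[Axelsson--Keith--McIntosh]\label{thm:AKM}
Let $\mathbf D=\ii\diag(I,-I)\frac{\dd}{\dd x}$ in $L^2(\R;\C^4)$ and let $\mathbf F$ be a measurable matrix function with $\|\mathbf F-I\|_\infty\le1/2$. Then $\mathbf{FD}$ is bisectorial of angle at most $\pi/6$, and $\|\varphi(\mathbf{FD})\|\le C\sup|\varphi|$ for all bounded holomorphic $\varphi$ on $\{|\arg(\pm\zeta)|<\pi/4\}$, with an absolute constant $C$.
\end{theorem}

It implies that, for a matrix function $F$ on $(0,\pi)$ with $\|F-I\|_\infty$ small,
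\begin{equation}\label{sgn}
\sup_{y_1>1}\Big\|\int_{1<|y|<y_1}(\ii y-FA_0)^{-1}\,\dd y\Big\|\le C.
\end{equation}
Indeed, $\varphi(\zeta)=\int_{1<|y|<y_1}(\ii y-\zeta)^{-1}\dd y=-\int_1^{y_1}2\zeta(y^2+\zeta^2)^{-1}\dd y$ is bounded by $4$ in the double sector. The map $\cM$ transforms $F$ into $u(x)\mapsto F_1(x)u(x)+F_2(x)u(\pi-x)$ with $F_1-I$ and $F_2$ small. So $u\mapsto(u(x),u(\pi-x))$ intertwines $FA_0$ with $\mathbf{FD}$ on $\pi$-periodic functions, where
\[
\mathbf F(x)=\begin{pmatrix}F_1(x)&F_2(x)\\F_2(\pi-x)&F_1(\pi-x)\end{pmatrix}.
\]
Extend $\mathbf F$ periodically. Then $\varphi(\mathbf{FD})$ on $\R$ is the direct integral of its quasi-periodic versions. These are norm continuous in the quasi-momentum, so the bound of Theorem~\ref{thm:AKM} holds for each of them, including the periodic one. This proves \eqref{sgn}.

Fix $\gamma\in(0,1)$ such that the line $\Re z=\gamma$ misses $\sigma(A)=2\Z+\sigma(\ii B)$. On this line $\|(z-A)^{-1}\|\le C/(1+|y|)$.

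\begin{lemma}\label{lem:cut}
If $Y\in\cG$ and $\delta=\|Y-I\|_\infty$ is small enough, then the line $\Re z=\gamma$ lies in $\rho(T_Y)$ and
\[
\sup_{y_1>1}\Big\|\int_{-y_1}^{y_1}\big(R_Y(\gamma+\ii y)-(\gamma+\ii y-A)^{-1}\big)\,\dd y\Big\|\le C\delta.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:gauge} with $N=1$ gives $G^{-1}T_YG=F(A+W)$, where $F=G^{-1}JGJ$ and $G-I$, $F-I$, $W$ are $\BigO(\delta)$. For $|\zeta|\le c/\delta$ put $F_\zeta=I+\zeta(F-I)$ and $T(\zeta)=F_\zeta(A+\zeta W)$. For small $c$, the identity $z-T(\zeta)=F_\zeta(zF_\zeta^{-1}-A-\zeta W)$ shows that $(\gamma+\ii y-T(\zeta))^{-1}$ exists, is holomorphic in $\zeta$ and is $\BigO(1/(1+|y|))$. The operator $T(\zeta)-F_\zeta A_0$ is uniformly bounded, so this resolvent differs from $(\ii y-F_\zeta A_0)^{-1}$ by $\BigO(y^{-2})$. By \eqref{sgn},
\[
\Sigma(\zeta)=\int_{-y_1}^{y_1}(\gamma+\ii y-T(\zeta))^{-1}\,\dd y
\]
is bounded uniformly in $\zeta$ and $y_1$. The Schwarz lemma gives $\|\Sigma(1)-\Sigma(0)\|\le C\delta$, hence also $\|G\Sigma(1)G^{-1}-\Sigma(0)\|\le C\delta$.
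\end{proof}

By \eqref{liminf}, choose an increasing sequence $\{r_k\}_{k\in\Z}\subset2\Z$ such that $\delta_k=\|Y_{r_k}-I\|_\infty$ has an arbitrarily small sum. Put $\gamma_k=r_k+\gamma$. In each strip $\|R_g(z)\|\le C_k/|y|$ for large $|y|$, so the strip contains finitely many eigenvalues and
\[
P_k=\lim_{y_1\to\infty}\frac1{2\pi}\int_{-y_1}^{y_1}\big(R_g(\gamma_{k+1}+\ii y)-R_g(\gamma_k+\ii y)\big)\,\dd y.
\]
Let $P_k^0$ be the corresponding projections of $A$. By \eqref{shift} and Lemma~\ref{lem:cut},
\[
\|P_k-P_k^0\|\le C(\delta_k+\delta_{k+1}).
\]
Since $A$ is the orthogonal sum of the matrices $r+\ii B$, $r\in2\Z$, the sequence $\{\gamma_k\}$ is a Riesz partition for $A$, and $\|P_k^0\|\le C$ independently of the choice of $r_k$. Hence
\[
S=\sum_kP_kP_k^0=I+\sum_k(P_k-P_k^0)P_k^0
\]
is invertible. As $P_kS=SP_k^0$, we get $P_k=SP_k^0S^{-1}$, which proves (ii). \qed

\section{Proof of Theorem~\ref{thm:rand}}

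Given $\eps>0$, fix $1/3<\sigma<\beta<1/2$ with $(1+\eps)(4\sigma-1)>1$, and fix $0<\kappa<1/2-\sigma$. We first work with $V_n$. All constants are independent of $n$ and $r$.

\subsection{Definition of $T$}

We follow Davie's approach to rough differential equations \cite{Da}. Let $q=q_r$. For dyadic $D\subset[0,\pi]$, let $X_D$ and $Y_D$ be as above and put
\[
\XX_D=\iint_{t<x,\ t,x\in D}q(x)q(t)\,\dd t\,\dd x,\qquad M_D=I+X_D+\XX_D.
\]
Since $q$ is off-diagonal, the entries of $\XX_D$ are bilinear in $\{\xi_m\}$ and $\{\xi_m'\}$. Parseval's identity, in one and in two variables, shows that $X_D$ and $\XX_D$ converge in $L^2(\PP)$ as $n\to\infty$, and that $\E|X_D|^2\le C|D|$, $\E|\XX_D|^2\le C|D|^2$. Khintchine's inequality, applied twice for $\XX_D$, gives $\E|X_D|^p+\E|\XX_D|^{p/2}\le C_p|D|^{p/2}$ for $p\ge4$. Summing over $D$ with $p(1/2-\beta)>1$, we obtain
\begin{equation}\label{Theta}
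\E\Theta^p\le C,\qquad \Theta=\sup_D\big(|X_D|+|\XX_D|^{1/2}\big)|D|^{-\beta}.
\end{equation}

Put $\eps_D=\Theta|D|^\beta$. We claim that there are $C_*,\eps_*>0$, depending only on $\beta$, such that
\begin{equation}\label{Davie}
|Y_D-M_D|\le C_*\eps_D^3\quad\text{if }\eps_D\le\eps_*.
\end{equation}
This holds for very short $D$, since $q$ is smooth and $|Y_D-M_D|=\BigO(|D|^3)$. The identity $\XX_D=\XX_{D_+}+\XX_{D_-}+X_{D_+}X_{D_-}$ gives $|M_{D_+}M_{D_-}-M_D|\le C\eps_D^3$. So if \eqref{Davie} holds for both halves of $D$, then
\[
|Y_D-M_D|\le2^{1-3\beta}C_*\eps_D^3(1+C\eps_D+C_*\eps_D^3)+C\eps_D^3.
\]
As $3\beta>1$, the induction closes if $C_*$ is large and then $\eps_*$ is small.

In particular $|Y_D-I|\le C\eps_D$ if $\eps_D\le\eps_*$. Every interval is, up to its endpoints, a union of dyadic intervals with at most two of each length. Hence $\|Y_r\|_{C^\beta}\le F(\Theta)$ with an increasing function $F$. By \eqref{Theta}, there is $K$ such that
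\begin{equation}\label{prob.good}
\PP(\|Y_r\|_{C^\beta}>K)\le1/4.
\end{equation}

Take $r=0$. On the event $\Theta\le\Theta_0$, \eqref{Davie} shows that for large $j$ the ordered products of the $M_D$ of generation $j$ approximate $g_{V_n}$ at the $j$-points with error at most $C(\Theta_0)2^{-j(3\beta-1)}$. For fixed $j$ these products converge in probability as $n\to\infty$. Together with \eqref{Theta} and the H\"older bound, this shows that $g_{V_n}$ is a Cauchy sequence in probability in the uniform norm. This proves (i).

\subsection{Riesz property}

We combine concentration of measure with a shift of the noise, an idea used for rough paths in \cite{FO}. Let $\cW$ consist of $L$ consecutive even integers and let $\omega_m$ be as in \eqref{omega}. Then
\[
\sup_m\omega_m\le CL^{-2\sigma},\qquad\sum_m\omega_m^2\le CL^{1-4\sigma}.
\]
Let $\xi$ be the vector of all variables entering $V_n$. Let $\cA$ be the set of $\xi$ for which $\|Y_r\|_{C^\beta}\le K$ for at least half of the $r\in\cW$. By \eqref{prob.good}, $\PP(\cA)\ge1/2$. Define
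\[
\phi(\xi)=\inf_{\tilde\xi\in\cA}\sum_m\omega_m\big(|\xi_m-\tilde\xi_m|^2+|\xi'_{-m}-\tilde\xi'_{-m}|^2\big).
\]
We claim that
\begin{equation}\label{conc}
\PP(\phi\ge1)\le C\exp(-cL^{4\sigma-1}).
\end{equation}
We use two standard inequalities, see \cite{Le}. In the Gaussian case, $\PP(\dist(\xi,\cA)\ge t)\le e^{-t^2/2}$ for the Euclidean distance, and $\phi\le CL^{-2\sigma}\dist(\xi,\cA)^2$. This gives \eqref{conc}, since $2\sigma>4\sigma-1$. In the Rademacher case, changing $\xi_m$ or $\xi'_{-m}$ changes $\phi$ by at most $4\omega_m$. The bounded differences inequality gives $\PP(|\phi-\E\phi|\ge t)\le2\exp(-ct^2/\sum\omega_m^2)$. Since $\PP(\phi=0)\ge1/2$, we get $\E\phi\le C(\sum\omega_m^2)^{1/2}$, and \eqref{conc} follows again.

Suppose that $\phi(\xi)<1$ and take $\tilde\xi\in\cA$ for which the sum is less than $1$. A tilde marks the objects built from $\tilde\xi$. By \eqref{avg}, $\|q_r-\tilde q_r\|_{-\sigma}\le C$ for more than half of the $r\in\cW$. One of these $r$ also satisfies $\|\tilde Y_r\|_{C^\beta}\le K$. For this $r$,
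\[
Y_r=\tilde Y_rZ_p,\qquad p=\tilde Y_r^{-1}(q_r-\tilde q_r)\tilde Y_r,
\]
and $\|p\|_{-\sigma}\le C$ because $\beta>\sigma$. Lemma~\ref{lem:Young} gives $\|Y_r\|_{C^\kappa}\le K'$ with a deterministic constant $K'$. Thus
\begin{equation}\label{window}
\PP\Big(\min_{r\in\cW}\|Y_r\|_{C^\kappa}>K'\Big)\le C\exp(-cL^{4\sigma-1}).
\end{equation}

Let $n\to\infty$ along a subsequence for which $g_{V_n}\to g$ almost surely. The H\"older norm is lower semicontinuous under uniform convergence, so \eqref{window} holds for $g$ by Fatou's lemma. Let $\cW$ start at $N\in2\Z$, $|N|\ge2$, and take $L=\lceil(\log|N|)^{1+\eps}\rceil$. The right-hand side of \eqref{window} is summable in $N$. By the Borel--Cantelli lemma, almost surely the set $\Lambda=\{r:\|Y_r\|_{C^\kappa}\le K'\}$ meets all but finitely many of these sets $\cW$. Theorem~\ref{thm:crit} gives (ii). \qed

\section{Proof of Theorem~\ref{thm:sharp}}

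For $w=0$ we have $g_{V_n}=\left(\begin{smallmatrix}1&\ii\int_0^xv^{(n)}\\0&1\end{smallmatrix}\right)$, where $v^{(n)}$ is the partial sum of $v$. In all three cases these matrices converge uniformly. In (i) and (iii) this holds almost surely by the Paley--Zygmund theorem on continuity: a Rademacher or Gaussian Fourier series with amplitudes $\BigO(|m|^{-1/2-\delta})$, $\delta>0$, converges uniformly almost surely, see \cite{Ka}. In (ii) it follows from Lemma~\ref{lem:Young}.

As $\Phi$ is triangular with diagonal $e^{\mp\ii zx}$, we have $\sigma(T_g)=2\Z$. The eigenvectors of $A$ are $\varphi_j=\pi^{-1/2}(e^{-\ii jx},0)$ and $\psi_j=\pi^{-1/2}(0,e^{\ii jx})$, $j\in2\Z$. For $V_n$, the Neumann series of the resolvent stops after the linear term. Passing to the limit, we get
\[
\langle R_g(z)\psi_j,\varphi_l\rangle=\frac{v_{-j-l}}{(z-j)(z-l)}.
\]
Let $P_E$ be the Riesz projection of a finite nonempty set $E\subset2\Z$. Taking $j=\max E$ and $l=j+2$, we obtain
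\begin{equation}\label{lower}
\|P_E\|\ge\tfrac12|v_{-2j-2}|,\qquad j=\max E.
\end{equation}
For any splitting of $2\Z$ into finite sets, their maxima are unbounded from above. This proves (i).

The projections of a Riesz partition are uniformly bounded. By \eqref{lower}, it suffices in (ii) and (iii) to find, for every $K$, runs of large $m$ on which $|v_{-m}|>K$ and which are much longer than the admitted width of the strips.

For (ii), put $v_{-m}=j$ for even $m\in[2^j,2^j+4^{sj}j^{-4}]$, $j\ge1$, and let the other coefficients vanish. Then $V\in H^{-s}$, and the runs are much longer than $2^{\theta j}$ if $\theta<2s$.

For (iii), fix $K$ and choose $\delta>0$ with $\PP(|v_0|>K)^\delta\ge2^{-1/2}$. The even integers in $[2^j,2^{j+1}]$ contain at least $c2^j/j$ disjoint runs of $\lfloor\delta j\rfloor$ consecutive points. On each of them, independently, $|v_{-m}|>K$ throughout with probability at least $2^{-j/2}$. By the Borel--Cantelli lemma, almost surely such a run exists for every large $j$. Its length is comparable to $\delta\log m$, which proves (iii). \qed

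\end{document}
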